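# Stretched-exponential lifetime of quasi-localized domain-walls in long-range quantum Ising chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that long-range ferromagnetic interactions keep a domain-wall localized for times growing at least as a stretched exponential of the system size, under the full many-body dynamics and without disorder. Consider a quantum Ising chain of $L$ spins with couplings $r^{-\alpha}$, $1<\alpha\le2$, in a weak transverse field $h$ independent of $L$. A dressed domain-wall stays in its classically allowed region up to times $h^{-cL^{\alpha-1}}$, or $h^{-cL^{\alpha/2}}$ if it starts at the center. The proof constructs, for every $\alpha>1$, a renormalized single-domain-wall Hamiltonian that is exact up to exponentially small corrections. The dressed domain-wall can be prepared from a product state by a ramp of duration $L^2$.

---

How long a clean quantum system can retain a spatial inhomogeneity is a basic question of non-equilibrium physics. Long-range Ising chains are a natural place to ask it, since their interactions confine domain-walls [1,2]. Lerose, Žunkovič, Silva and Gambassi [3] found numerically, for up to 200 spins, that an isolated domain-wall stops spreading when the couplings decay as $r^{-\alpha}$ with $\alpha\le2$. They explained this by projecting the Hamiltonian onto states with one domain-wall. The error of the projection was not estimated, and the lifetime of the effect was left open.

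The rigorous results known to us do not settle this question. Prethermalization theorems [4–6], applied in Ref. [7] to confinement by a longitudinal field, give time scales that do not grow with the size $L$. For $\alpha$ at most 2, however, even one oscillation of the domain-wall lasts a time that diverges with $L$. Theories of metastability require a local gap [8] or an energy barrier [9], whereas a domain-wall can lower its energy simply by sliding. For kinks of the short-range XXZ chain, a scaling limit has been established at times of the order of the inverse force [10].

In this work, we prove that quasi-localization survives all many-body processes for times exponentially long in a power of $L$, at fixed transverse field. This is the Schwinger-type suppression discussed in Ref. [7]: the domain-wall must tunnel over a long distance before it can pay for an excitation. Our tools are the exponential ansatz of Kirkwood and Thomas [11], in the fixed-point form that Datta and Kennedy used for short-range interfaces [12], and Bloch's wave operator [13]. Long-range interactions call for two new steps. The dressing of the entire chain has to follow the domain-wall, and the vanishingly small force on it has to be controlled with small *relative* error.

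*Model and protocols* — We study the open chain

$$H=-\sum_{1\le i<j\le L}J_{ij}\,\sigma^x_i\sigma^x_j-h\sum_{i=1}^L\sigma^z_i,\qquad J_{ij}=|i-j|^{-\alpha},\quad\alpha>1 .$$

The Kac factor of Ref. [3] lies between $1$ and $\zeta(\alpha)$, and we absorb it in the unit of energy. For $n=0,\dots,L$, let $|n\rangle$ be the product state in which $\sigma^x_j$ has the value $s_j(n)=+1$ for $j\le n$ and $-1$ for $j>n$. Phases are chosen so that $\sigma_j^z$ exchanges the two eigenstates of $\sigma_j^x$. The classical energy of this wall is $V(n)=2\sum_{i\le n<j}J_{ij}$. It obeys $V(n)=V(L-n)$ and

$$V(n+1)-V(n)=2\sum_{r=n+1}^{L-n-1}r^{-\alpha}\qquad(n<L/2).\tag{1}$$

We consider two protocols, both starting from $|n_0\rangle$.

- In the *sudden quench* of Ref. [3], the state evolves directly with $H$.
- In the *ramp*, the field is first raised as $h\sin^2(\pi t/2L^2)$ during $0\le t\le L^2$, with the wall held by $H_{\rm pin}=2-\sigma^x_{n_0}+\sigma^x_{n_0+1}$. The pinning is then removed and the clock is reset.

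The positive constants $c,C$, and those in $O(\cdot)$, never depend on $L$ or $h$.

*Lifetime of quasi-localization* — As in Ref. [3], we distinguish two initial positions, and we attach a length $K$ to each:

- *off-center*: $x_0\le n_0/L\le\frac12-x_0$ for a fixed $x_0>0$, with $K=L^{\alpha-1}$;
- *central*: $n_0=\lfloor L/2\rfloor$, with $K=L^{\alpha/2}$.

The dressed walls $U|n\rangle$ are the orthonormal states provided by Theorem 2 below.

**Theorem 1.** *Let $1<\alpha\le2$ and $q>4$. There are positive constants $h_0,w_0,L_0,c,C$, depending only on $\alpha,q,x_0$, with the following property. Let $0<h\le h_0$, $L\ge L_0$ and $qh\le w\le w_0$. Let $I$ be the largest interval containing $n_0$ on which $|V(n)-V(n_0)|\le w$, and let $P_I$ project onto the dressed walls with $n\in I$. Then, for all*

$$|t|\le h^{-cK},$$

*one has*

$$\big\|(1-P_I)\,e^{-iHt}\,U|n_0\rangle\big\|\le\varepsilon:=2L^{3/2}e^{-cwK}.\tag{2}$$

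*For the same times, and for all sites $j\le\min I$ and $j>\max I$,*

$$\big|\langle\sigma^x_j(t)\rangle-s_j(n_0)\big|\le\begin{cases}C(h+\varepsilon)^2&\text{for }U|n_0\rangle\text{ and after the ramp},\\ C(h\sqrt L+\varepsilon)^2&\text{after the sudden quench}.\end{cases}\tag{3}$$

Take $h$ fixed and $w=qh$. Then $\varepsilon$ decays at least as a stretched exponential in $L$. By Eq. (1), the width of $I$ is $O(hL^{\alpha-1})$ off-center and $O(1+\sqrt{hL^\alpha})$ at the center. These are the semiclassical widths of Ref. [3], now proved as many-body bounds. The threshold $q=4$ corresponds to the bandwidth $4h$, which fixes the turning points in the single-wall model.

*Single-domain-wall description to all orders* — Let $\ell_m=\min(m,L-m)$, and let $\delta=\delta(\alpha)$ be small. Define $K_m$ as the largest integer $k\in[0,\delta\ell_m]$ such that $|V(n+1)-V(n)|\le\delta/k$ for $m-k\le n<m+k$. A wall that moves by at most $K_m$ sites from $m$ gains too little energy to create an excitation.

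**Theorem 2.** *Let $\alpha>1$ and $0<h\le h_0(\alpha)$. For every $L$ there is an isometry $U$ from the span of the $|n\rangle$ into the full Hilbert space, with the following properties.*

*(a) $U^\dagger HU=\sum_n\mathcal E_n|n\rangle\langle n|+\kappa$, where*

$$\mathcal E_n-\mathcal E_m=[1+O(h^2)]\,[V(n)-V(m)],\tag{4}$$

$$|\kappa_{nm}+h\,\delta_{|n-m|,1}|\le C\min\{h^2e^{-|n-m|},\,h^{1+c|n-m|}\}.\tag{5}$$

*(b) $\|(1-UU^\dagger)HU|m\rangle\|\le Ch^{cK_m}$.*

*(c) $\|\sigma^x_jU-U\sigma^x_j\|\le Ch$ and $\|U|n\rangle-|n\rangle\|\le Ch\sqrt L$.*

The leading terms in (a) are the effective Hamiltonian of Ref. [3]. We prove the theorem in five steps.

**Step 1: the cost of flipping spins.** A set $X$ *cuts* the pair $ij$ if it contains exactly one of $i,j$. Let $p(X)$ be the sum of $J_{ij}$ over the cut pairs of $\mathbb Z$, so that $p(X)\ge1$ for $X\neq\emptyset$. Let $p_\Lambda(X)$ be the same sum inside the chain $\Lambda$. With $\hat J_{ij}=s_i(n)s_j(n)J_{ij}$, flipping $X$ in $|n\rangle$ costs

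$$\Delta_n(X)=2\sum_{ij\subset\Lambda\ \rm cut}\hat J_{ij}.$$

Let $W_{nn'}$ be the set of sites between the walls $n$ and $n'$. Relative to the wall $n$, we call $X$

- *remote* if $X\ne\emptyset$ and $|j-n-\frac12|\ge M|X|$ for all $j\in X$;
- *regular* if $|X\cap W_{nn'}|\le\frac23|n-n'|$ for all $n'$.

**Lemma 1.** *For $M$ large and $\delta$ small, $\Delta_n(X)\ge c\,p(X)$ if $X$ is remote, or if $X$ is regular and $|X|\le2\delta\ell_n$.*

*Proof.* In both cases $|X|\le|\Lambda|/4$. Put $\Theta(x)=\sum_{k\le x}k^{1-\alpha}\ge x^{2-\alpha}$.

For $r\le|X|$, some block of $2r$ consecutive sites of $\Lambda$ contains at most $r$ points of $X$. Sliding the block, either we find one with exactly $r$ points, or all blocks contain fewer. Either way, at least $r^2$ cut pairs have length below $2r$. Summation by parts gives $p_\Lambda(X)\ge c\,\Theta(|X|)$. Pairs leaving $\Lambda$ contribute at most $C\Theta(|X|)$ to $p$, because the $k$-th point of $X$ from an end is at distance at least $k$ from the exterior on that side. Hence $p_\Lambda\ge cp$.

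Write $p_\Lambda=P+P_\times$, where $P_\times$ collects the cut pairs straddling the wall. Then $\Delta_n=2(P-P_\times)$. Moreover $P_\times\le\Gamma:=\sum_{j\in X}\Gamma_j$, where $\Gamma_j\le C|j-n-\frac12|^{1-\alpha}$ is the total coupling of $j$ to the other side of the wall. For remote $X$,

$$\Gamma\le CM^{1-\alpha}\Theta(|X|)\le p_\Lambda/4,$$

which proves the claim.

For regular $X$, put $\ell=\ell_n$. On the right of the wall, two disjoint families of pairs contribute to $P$. The left side is symmetric.

1. *Pairs entering $X$.* If $j=n+d\in X$, at least $d/3$ sites between the wall and $j$ lie outside $X$. Their pairs with $j$ contribute at least $d^{1-\alpha}/3\ge c\Gamma_j$.
2. *Pairs leaving $X$.* For each $r$ and each $j\in X\cap(n,n+r]$, follow the progression $j,j+r,\dots$ to the end of the chain. At fixed $r$ these progressions are disjoint. Each contains a pair of length $r$ leaving $X$, unless it lies entirely in $X$. In that case it uses at least $\max(1,\ell/2r)$ points of $X$. This family therefore contributes at least $\sum_{j\in X,\,j>n}\Gamma_j-\mathrm{Err}$, where
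$$\mathrm{Err}=|X|\sum_{r\ge1}r^{-\alpha}\min(1,2r/\ell)\le C|X|\,\Theta(\ell)/\ell .$$

Thus $P\ge(1+c)P_\times-2\,\mathrm{Err}$, which gives $p_\Lambda\le C(\Delta_n+\mathrm{Err})$. With $z=\ell/|X|\ge1/2\delta$, we have $\Theta(\ell)\le\Theta(|X|)\,(1+\int_1^zu^{1-\alpha}du)$. Therefore

$$\mathrm{Err}/p_\Lambda\le Cz^{-1}\Big(1+\int_1^zu^{1-\alpha}du\Big),$$

which is arbitrarily small for small $\delta$. ∎

**Step 2: dressing the chain around a wall.** The operators $\tau_X=\prod_{j\in X}\sigma^z_j$ flip $X$ and obey $\tau_X\tau_Y=\tau_{X\triangle Y}$. For $a=\sum a_X\tau_X$, put $\|a\|_\lambda=\sum|a_X|\lambda^{|X|}$. This norm is submultiplicative and dominates the operator norm. Throughout,

$$\lambda\ge\lambda_0=4^{12},\qquad\eta:=|h|\lambda\le\eta_0,$$

with $\eta_0(\alpha)$ small. The objects we construct do not depend on $\lambda$, so each estimate holds for every such $\lambda$. In Steps 2–4, $h$ may be complex. All fixed points are uniform limits of analytic iterates, and hence analytic in $h$.

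Let $T_n=\sum_{X\ \rm remote}t_X\tau_X$. Denote by $T_{(j)}$ the part of this sum with $X\ni j$, and by $T_{ij}$ the part with $X$ cutting $ij$. We have

$$\sigma^x_je^{T_n}=e^{T_n-2T_{(j)}}\sigma^x_j,\qquad\sigma^x_i\sigma^x_je^{T_n}=e^{T_n-2T_{ij}}\sigma^x_i\sigma^x_j .$$

Consequently,

$$He^{T_n}|n\rangle=\Big[-\sum_{i<j}\hat J_{ij}+\sum_X\Delta_n(X)t_X\tau_X-S\Big]e^{T_n}|n\rangle,$$

where

$$S=h\sum_j\tau_j+S',\qquad S'=\sum_{i<j}\hat J_{ij}\big(e^{-2T_{ij}}-1+2T_{ij}\big).$$

We impose $\Delta_n(X)t_X=S_X$ for remote $X$. The bracket then equals $\mathcal E_n+r_n$, where $\mathcal E_n=-\sum\hat J_{ij}-S_\emptyset$, and $-r_n$ is the part of $S$ on nonempty sets that are not remote.

**Lemma 2.** *These equations have a solution that obeys Eq. (4) and*

$$\|T_{(j)}\|_\lambda\le C\eta,\qquad\|T_{n+1}-T_n\|_\lambda\le C\eta,\qquad\Big\|r_n+h\sum_{|j-n-1/2|<M}\tau_j\Big\|_\lambda\le C\eta^2.\tag{6}$$

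*Proof.* We solve four problems at once. The wall is at $n$ or $n+1$, and the chain is an interval $\Lambda\ni n+1$, with or without one further adjacent site $j_*$. Let $\nabla_1,\nabla_2$ be the corresponding differences.

A *mark* $\xi$ is either a site $k$, located at $x_\xi=k$, or one of $\nabla_1,\nabla_2$, located at $n+1$ and $j_*$ respectively. For a set $A$ of at most two marks, $d$ of which are differences, define

$$a[A]=\sum_X\max|\nabla^Aa_X|\;(2^{2-d}\lambda)^{|X|}.$$

Here $X$ runs over the sets containing the sites in $A$, $\nabla^A$ is the product of the differences in $A$, and the maximum is over the four problems. The Leibniz rule gives

$$(aa')[A]\le\sum_{A'\subset A}a[A']\;a'[A\setminus A'].$$

The function $f(r)=(1+|r|)^{-\alpha}$ obeys the standard convolution bound $\sum_kf(i-k)f(k-j)\le Cf(i-j)$ [14]. Set $f(A)=1$ for one mark and $f(A)=f(x_\xi-x_{\xi'})$ for two, and define

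$$|\!|\!|a|\!|\!|=\sup_{A\ne\emptyset}a[A]/f(A).$$

In terms of $y_X=p(X)t_X$, the equations read $y_X=\gamma_XS_X$. Here $\gamma_X=p(X)/\Delta_n(X)$ for remote subsets of the chain, and $\gamma_X=0$ otherwise.

*Multiplication by $\gamma$ is bounded.* Lemma 1 gives $|\gamma_X|\le C$. With $F_\xi=\sum_{k\in X}f(x_\xi-k)$, we claim that

$$|\nabla^A\gamma_X|\le C|X|^\alpha\prod_{\xi\in A}F_\xi\qquad\text{for }A\subset\{\nabla_1,\nabla_2\}.$$

If $j_*\in X$, then $F_{\nabla_2}\ge1$. If $X$ fails to be remote for one of the two walls, then $|X|^\alpha F_{\nabla_1}\ge c$. A difference for which this happens is simply bounded by the sum of its two terms. In the remaining cases the differences change $\Delta_n(X)$ additively, each by $O(F_\xi)$, and the claim follows from $\Delta_n\ge cp\ge c$.

A difference falling on $\gamma$ is thus traded for a site mark $k$ and a factor $f(x_\xi-k)$. The doubled weight absorbs $|X|^\alpha$. The convolution bound then gives $|\!|\!|\gamma a|\!|\!|\le C|\!|\!|a|\!|\!|$.

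*The nonlinear term is small.* Let $|\!|\!|y|\!|\!|\le\varrho\ll1$ and $f_{ij}(\xi)=f(x_\xi-i)+f(x_\xi-j)$. A set cutting $ij$ contains $i$ or $j$, and the couplings cut by $X$ sum to $p(X)$. Hence

$$T_{ij}[\emptyset]\le2\varrho,\qquad T_{ij}[\xi]\le\varrho f_{ij}(\xi),\qquad\sum_{i<j}J_{ij}T_{ij}[A]\le\varrho f(A)\quad(A\neq\emptyset).$$

Also, a difference $\xi$ acts on $\hat J_{ij}$ only if $x_\xi\in\{i,j\}$. Now distribute the marks over the factors of $\hat J_{ij}T_{ij}^{\,l}$, with $l\ge2$. If they all fall on one factor, the sum over $ij$ is at most $f(A)(C\varrho)^l$. If they fall on two factors, the same bound follows from

$$\sum_{i<j}J_{ij}f_{ij}(\xi)f_{ij}(\xi')\le Cf(A).$$

Therefore $|\!|\!|S'|\!|\!|\le C\varrho^2$. Replacing one factor by an increment shows that $S'$ has Lipschitz constant $C\varrho$ in $y$. Since $|\!|\!|h\sum\tau_j|\!|\!|\le C\eta$, iteration from $y=0$ converges to a solution with

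$$|\!|\!|y|\!|\!|\le C\eta,\qquad|\!|\!|S'|\!|\!|\le C\eta^2.$$

*Consequences.* The single marks $j$ and $\nabla_1$ give the first two bounds in Eq. (6). A nonempty set that is not remote contains a site $k$ with $|k-n-\frac12|<M|X|$. Such sets contribute at most $\sum_k4^{-|k-n-1/2|/M}S'[k]\le C\eta^2$, which is the third bound.

The pair of marks $\{\nabla_1,\nabla_2\}$, at $\lambda=\lambda_0$, gives

$$|\nabla_1\nabla_2S_\emptyset|\le C|h|^2f(j_*-n-1).$$

Start from the largest subchain that is symmetric about the site $n+1$. There, reflection combined with a global spin flip exchanges the two walls, so $\nabla_1S_\emptyset=0$. Add the remaining sites one at a time. They all lie on the same side, so Eq. (1) yields

$$|\nabla_1S_\emptyset|\le C|h|^2\,|V(n+1)-V(n)|.$$

This is Eq. (4) for neighboring walls. The general case follows because $V$ is monotone on each half of the chain and $\mathcal E_n=\mathcal E_{L-n}$. ∎

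**Step 3: letting the dressing follow the wall.** Introduce an auxiliary space with basis $e_{n,X}$, and the map

$$\Pi e_{n,X}=\tau_Xe^{T_n}|n\rangle$$

into the physical space. This description is deliberately redundant. We let $\tau_Ye_{n,X}=e_{n,X\triangle Y}$, and use the norms

$$\|v\|_m=\sum_{n,X}|v_{n,X}|\,\lambda^{|X|}\mu^{|n-m|},\qquad\mu=\lambda^{1/4}\ge64.$$

The computation of Step 2 gives

$$H\Pi e_{n,X}=\Pi\,[\mathcal E_n+\Delta_n(X)+r_{n,X}]\,e_{n,X},\qquad r_{n,X}=r_n+2\sum_{ij\ \rm cut}\hat J_{ij}(e^{-2T_{ij}}-1),$$

and Eq. (6) gives $\|r_{n,X}\|_\lambda\le C\eta\,(1+p(X))$.

If $X$ is not regular, the label $n$ misplaces the wall, and we move it. Let $n'$ be the nearest position violating regularity, with ties broken to the right, and set

$$\mathcal Re_{n,X}=e^{T_n-T_{n'}}\,e_{n',\,X\triangle W_{nn'}}.$$

On regular labels let $\mathcal R$ be the identity. Then $\Pi\mathcal R=\Pi$.

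A move by $d=|n-n'|$ lowers $|X|$ by more than $d/3$. It therefore multiplies each norm $\|\cdot\|_m$ by at most

$$e^{C\eta d}\lambda^{-d/3}\mu^d\le(2\lambda^{-1/12})^d\le\tfrac12 .$$

Hence $\mathcal P=\lim_k\mathcal R^k$ exists. It projects onto regular labels, has norm at most one, and obeys $\Pi\mathcal P=\Pi$. Define

$$De_{n,X}=[\mathcal E_n+\Delta_n(X)]\,e_{n,X},\qquad Be_{n,X}=\mathcal P\,r_{n,X}\,e_{n,X}.$$

With $p$ acting as multiplication by $p(X)$, we have obtained

$$H\Pi=\Pi(D+B),\qquad\|Bv\|_m\le C\eta\,\|(1+p)v\|_m.\tag{7}$$

**Step 4: an almost invariant band.** Let $\mathcal S_m$ be the set of regular labels with $|n-m|\le K_m$ and $1\le|X|\le K_m$. On $\mathcal S_m$ we have $\ell_n\ge\ell_m/2$ and $|\mathcal E_n-\mathcal E_m|\le2\delta$. For small $\delta$, Lemma 1 then gives

$$|D-\mathcal E_m|\ge c\,p\quad\text{on }\mathcal S_m.\tag{8}$$

We seek $\chi_m=e_{m,\emptyset}+u_m$, for $m=0,\dots,L$, with $u_m$ supported on $\mathcal S_m$. Let $\beta_{km}$ be the coefficient of $e_{k,\emptyset}$ in $B\chi_m$, and put

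$$Z_m=B\chi_m-\sum_k\beta_{km}\chi_k .$$

This vector is supported on regular labels with $X\neq\emptyset$. We solve

$$u_m=-(D-\mathcal E_m)^{-1}\mathbf 1_{\mathcal S_m}Z_m$$

in the norm $|u|=\max_m\|pu_m\|_m$. Equation (7) and the inequality $\|v\|_m\le\mu^{|k-m|}\|v\|_k$ give $\|Z_m\|_m\le C\eta(1+|u|)^2$. They also give a Lipschitz constant $C\eta$ on the unit ball. By Eq. (8) the map is a contraction, and its fixed point has $|u|\le C\eta$. It satisfies

$$(D+B)\chi_m=\mathcal E_m\chi_m+\sum_k\beta_{km}\chi_k+\rho_m,\qquad\|\rho_m\|_m\le C\eta.\tag{9}$$

The remainder $\rho_m=(1-\mathbf 1_{\mathcal S_m})Z_m$ lives on regular labels with $X\ne\emptyset$ and either $|n-m|>K_m$ or $|X|>K_m$.

To first order, $B\chi_m$ consists of the single flips in Eq. (6). Only the flips at $m$ and $m+1$ are not regular, and $\mathcal P$ turns them into $e_{m\mp1,\emptyset}$ up to higher orders. Thus

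$$\sum_k|\beta_{km}+h\,\delta_{|k-m|,1}|\,\mu^{|k-m|}\le C\eta^2.\tag{10}$$

**Step 5: overlaps and orthonormalization.** Now $h$ is real. Put $N_n=\|e^{T_n}|n\rangle\|$ and $|\Omega_n\rangle=e^{T_n}|n\rangle/N_n$. Equation (6) gives $N_n/N_{n'}\le e^{C\eta|n-n'|}$.

In the $\sigma^z$ basis, the expectation $\langle\cdot\rangle_n$ in $\Omega_n$ is a classical Gibbs average with weight $e^{2T_n}$. Summing over one spin $k\in Y$ gives the correlation equation (cf. Ref. [15])

$$\langle\tau_Y\rangle_n=\langle\tau_Y\tanh2T_{(k)}\rangle_n .$$

Let $Q=\max_Y\lambda^{|Y|}|\langle\tau_Y\rangle_n|\ge1$. For $Y\neq\emptyset$, this equation bounds $\lambda^{|Y|}|\langle\tau_Y\rangle_n|$ by $Q\|\tanh2T_{(k)}\|_\lambda\le C\eta Q$. Hence $Q=1$, and

$$|\langle\tau_Y\rangle_n|\le C\eta\,\lambda^{-|Y|}\qquad(Y\ne\emptyset).\tag{11}$$

The overlaps of our basis states are

$$\langle\Pi e_{n,X},\Pi e_{n',X'}\rangle=N_n^2\,\langle\tau_Ye^{T_{n'}-T_n}\rangle_n,\qquad Y=X\triangle X'\triangle W_{nn'}.$$

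With $d=|n-n'|$, the modulus is at most $N_n^2\lambda^{|X|+|X'|}(e^{C\eta}/\lambda)^d$. If $Y\neq\emptyset$, Eq. (11) gives an extra factor $C\eta(1+d)$. The triangle inequality for the wall positions then yields

$$|\langle\Pi v,\Pi v'\rangle|\le N_kN_m\,(2/\mu)^{|k-m|}\,\|v\|_k\|v'\|_m.\tag{12}$$

This bound gains a factor $C\eta$ when $v=e_{k,\emptyset}$ and $v'$ lives on regular labels with $X'\neq\emptyset$. Indeed, a regular set contains neither site adjacent to its wall, so $Y\ne\emptyset$ in that case.

Let $\Phi$ and $\hat\rho$ be the matrices with columns $\Pi\chi_m/N_m$ and $\Pi\rho_m/N_m$. Put $\hat\beta_{km}=\beta_{km}N_k/N_m$. Equations (7) and (9) become

$$H\Phi=\Phi(\mathcal E+\hat\beta)+\hat\rho .$$

The states $\Omega_m$ and $\Omega_{m+1}$ are orthogonal, since spin $m+1$ is frozen in both, with opposite values. For $d=|k-m|\ge2$, the choice $\lambda=\eta_0/h$ gives $|\langle\Omega_k|\Omega_m\rangle|\le(Ch)^d$. Combining these facts with Eqs. (10) and (12), the matrices

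$$\Phi^\dagger\Phi-1,\qquad\Phi^\dagger\hat\rho,\qquad\hat\beta_{km}+h\,\delta_{|k-m|,1}$$

all have entries $O\big(\eta^2(2/\mu)^{|k-m|}\big)$.

Let $G=\Phi^\dagger\Phi$. The maximal row or column sum with weight $(\mu/4)^{|k-m|}$ is a submultiplicative norm, and in it $G^{\pm1/2}=1+O(\eta^2)$. Define $U=\Phi G^{-1/2}$. Then $U$ is an isometry, and

$$U^\dagger HU=G^{1/2}(\mathcal E+\hat\beta)G^{-1/2}+G^{-1/2}\Phi^\dagger\hat\rho\,G^{-1/2}.$$

Since $|\mathcal E_k-\mathcal E_m|\le C|k-m|$, the commutator $[G^{1/2},\mathcal E]$ is $O(\eta^2)$ with weight $\mu/8$. Hence

$$|\kappa_{km}+h\,\delta_{|k-m|,1}|\le C\eta^2(8/\mu)^{|k-m|}.$$

The choices $\lambda=\lambda_0$ and $\lambda=h^{-1/2}$ give Eq. (5). This proves (a).

For (b), use $(1-UU^\dagger)HU=(1-UU^\dagger)\hat\rho\,G^{-1/2}$. The support of $\rho_k$ implies

$$\|\Pi\rho_k\|\le C\eta N_k(2/\mu)^{K_k}.\tag{13}$$

By definition, $K_k\ge\lfloor K_m/2\rfloor$ if $|k-m|\le K_m/2$. For the other $k$, use $|(G^{-1/2})_{km}|\le C(4/\mu)^{|k-m|}$. Taking $\lambda=h^{-1/2}$ proves (b).

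For (c), take $\lambda=\lambda_0$. By Eq. (12) and the Schur test, a matrix with columns $\Pi v_m/N_m$ has operator norm at most $C\max_m\|v_m\|_m$. Hence $U$ differs by $O(h)$ from the matrix with columns $\Omega_m$. The same test applied to

$$(\sigma^x_j-s_j(m))\,\Omega_m=s_j(m)\,(e^{-2T_{(j)}}-1)\,\Omega_m$$

gives the first bound. Finally, Jensen's inequality and Eq. (11) give

$$\langle n|e^{T_n}|n\rangle\ge1,\qquad N_n^{-2}=\langle e^{-2T_n}\rangle_n\ge e^{-2\langle T_n\rangle_n}\ge e^{-Ch^2L}.$$

Thus $\langle n|\Omega_n\rangle\ge e^{-Ch^2L}$, which gives the second bound. Theorem 2 is proved. ∎

*Scaling laws at long times* — We now prove Theorem 1. Let $\mathcal W=\{n:|n-n_0|\le\delta_1K\}$, with $\delta_1$ a small constant. By Eq. (1), the slope of $V$ in the bulk is comparable to $(L-2n-1)L^{-\alpha}$. For large $L$ this has two consequences, for both initial positions.

1. The slope is at most $C/K$ on the doubled window. Hence $K_m\ge cK$ for $m\in\mathcal W$, and $|\mathcal E_{n+1}-\mathcal E_n|\le F:=C/K$ there.
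2. On $\mathcal W$, the difference $|V(n)-V(n_0)|$ is nondecreasing away from $n_0$. It exceeds a constant $c_1\le1$ when $|n-n_0|\ge\delta_1K/2$.

Take $w_0=c_1/2$, so that $I\subset\mathcal W$, and shift the energy so that $\mathcal E_{n_0}=0$. Let $H_{\mathcal W}$ be the restriction of $U^\dagger HU$ to $\mathcal W$, and let $\varphi(t)=e^{-iH_{\mathcal W}t}|n_0\rangle$.

We bound $\varphi$ with an exponential weight, in the spirit of Ref. [16]. For $\theta>0$, put

$$b=\max_n\sum_k|\kappa_{nk}|e^{\theta|n-k|}.$$

Let $\psi$ be a normalized eigenvector of $H_{\mathcal W}$ with eigenvalue $E$, and let

$$g_n=\exp[\theta(|\mathcal E_n-E|-b)_+/F].$$

Then $g_n\le e^{\theta|n-k|}g_k$. At a maximum of $g_n|\psi_n|$, the eigenvalue equation $(E-\mathcal E_n)\psi_n=\sum_k\kappa_{nk}\psi_k$ forces $|\mathcal E_n-E|\le b$, and hence $g_n=1$. Therefore $|\psi_n|\le1/g_n$ for all $n$. Summing $|\psi_n\psi_{n_0}|$ over the eigenvectors gives, at all times,

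$$|\varphi_n(t)|\le L\exp[-\theta(|\mathcal E_n|-2b)/F].\tag{14}$$

We use this bound twice.

First, fix $\theta\le\frac12$ with $4e^\theta<q$. Equation (5) gives $b\le2he^\theta+Ch^2$. By Eq. (4), $|\mathcal E_n|-2b\ge cw$ on $\mathcal W\setminus I$ for small $h$. The part of $\varphi(t)$ outside $I$ thus has norm at most $L^{3/2}e^{-cwK}$.

Second, take $e^\theta=h^{-c/2}$, with $c\le1$ the constant of Eq. (5). Then $b\le Ch^{1/2}$, and Eq. (14) gives $|\varphi_n(t)|\le Lh^{cK}$ on the outer half of $\mathcal W$. The matrix elements of $\kappa$ from the inner half to the exterior of $\mathcal W$ are also $O(h^{cK})$. Together with Theorem 2(b), this gives

$$\|(HU-UH_{\mathcal W})\varphi(t)\|\le CL^3h^{cK}.$$

For large $L$ the power of $L$ can be absorbed by reducing $c$. After a further reduction of $c$, Duhamel's formula yields

$$\|e^{-iHt}U|n_0\rangle-U\varphi(t)\|\le h^{cK}\le e^{-cwK}\qquad\text{for }|t|\le h^{-cK}.$$

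This proves Eq. (2).

Suppose next that the initial state lies within a distance $d_0$ of $U|n_0\rangle$, up to a phase. Then the evolved state $\Psi(t)$ lies within $d_0+\varepsilon$ of the range of $P_I$. For the sites $j$ in Theorem 1, $s_j(n)=s_j(n_0)$ for all $n\in I$. Theorem 2(c) therefore gives

$$|\langle\sigma^x_j(t)\rangle-s_j(n_0)|=\tfrac12\|(\sigma^x_j-s_j(n_0))\Psi(t)\|^2\le C(h+d_0+\varepsilon)^2.$$

For the sudden quench, $d_0\le Ch\sqrt L$ by Theorem 2(c). It remains to show that $d_0\le Ch$ after the ramp.

*Preparation from the product state* — We adapt the usual first-order adiabatic argument [17]. Take $\lambda=\lambda_0$, and center all norms at $n_0$.

The operator $\sigma^x_j$ acts on $\Pi e_{n,X}$ as $\pm e^{-2T_{(j)}}$. Hence $H_{\rm pin}$ adds a nonnegative number to each entry of $D$, and an operator of norm $O(h)$ to $B$. Call the results $D'$ and $B'$. The added number is $0$ for $e_{n_0,\emptyset}$ and $2$ for every other $e_{n,\emptyset}$.

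Enlarge $\mathcal S_{n_0}$ to $\mathcal S'$ by including the labels $(n,\emptyset)$ with $0<|n-n_0|\le K_{n_0}$. On $\mathcal S'$ we have $|D'-\mathcal E_{n_0}|\ge c(1+p)$. The contraction of Step 4, now for a single vector, gives $\chi=e_{n_0,\emptyset}+O(h)$ and $E=\mathcal E_{n_0}+O(h)$ with

$$(D'+B'-E)\chi=\rho .$$

Here $\rho=O(h)$ lives on labels with $|n-n_0|>K_{n_0}$ or $|X|>K_{n_0}$.

Write $\partial_h(\Pi\chi)=\Pi v$, applying $\mathcal P$ so that $v$ lives on regular labels. All quantities are analytic in a fixed disk of $h$, on which $\|T_n\|_\lambda\le CL$. Cauchy's estimate thus gives $v=O(L)$. Next solve

$$(D'+B'-E)\zeta=v-\vartheta\chi+\rho',$$

with $\zeta$ supported on $\mathcal S'$ and $\rho'$ supported like $\rho$. The $e_{n_0,\emptyset}$ component fixes the scalar $\vartheta$. The components in $\mathcal S'$ then form a linear contraction for $\zeta$. Hence $\zeta$, $\partial_h\zeta$, $\vartheta$ and $\rho'$ are all $O(L)$.

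Along the ramp, define

$$\Psi(t)=\omega(t)\,\Pi(\chi+i\dot h\zeta),\qquad i\dot\omega=(E-i\dot h\vartheta)\,\omega,\qquad\omega(0)=1.$$

Direct substitution gives

$$(i\partial_t-H-H_{\rm pin})\Psi=\omega\big[\dot h^2\vartheta\,\Pi\zeta-\partial_t(\dot h\,\Pi\zeta)-\Pi(\rho+i\dot h\rho')\big].$$

We have $\|\Psi\|\ge|\omega|N_{n_0}/2$, and the remainders are bounded as in Eq. (13). The right-hand side therefore has norm at most

$$C\big[L^2\dot h^2+L|\ddot h|+(h+L|\dot h|)e^{-cK}\big]\,\|\Psi\|.$$

The bracket integrates to $O(h)$ over $0\le t\le L^2$. By Gronwall's inequality and Duhamel's formula, $\Psi$ differs from the exact solution by $O(h)$.

Since $\dot h$ vanishes at both ends of the ramp, $\Psi(0)=|n_0\rangle$, and $\Psi(L^2)$ is a multiple of $\Omega_{n_0}+O(h)=U|n_0\rangle+O(h)$. Thus $d_0\le Ch$, which completes the proof of Theorem 1. ∎

*Conclusion and outlook* — We have shown that the quasi-localization observed in Ref. [3] persists in the full many-body problem, at fixed weak field and for arbitrarily long chains. It lasts at least a time $h^{-cL^{\alpha-1}}$ off-center and $h^{-cL^{\alpha/2}}$ at the center, far beyond any power of the oscillation period. Weak quantum fluctuations change the confining potential only by a factor $1+O(h^2)$. In particular, they do not shift the threshold $\alpha=2$, above which the potential varies by only $O(L^{2-\alpha})$ across the bulk.

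These results have limits. The constant $h_0$ is small and has not been optimized, so we do not claim to cover the fields simulated in Ref. [3]. For the sudden quench, Eq. (3) is informative only when $h^2L$ is small. Beyond that regime the quench creates a gas of magnons, and we expect, without proof, that they shorten the lifetime. We also prove neither an upper bound on the lifetime nor ballistic spreading for $\alpha>2$. Whether a dressed domain-wall in a generic finite chain outlives the present bounds, because resonances are rare, is an open question.

**References**

[1] F. Liu *et al.*, Phys. Rev. Lett. **122**, 150601 (2019).

[2] W. L. Tan *et al.*, Nat. Phys. **17**, 742 (2021).

[3] A. Lerose, B. Žunkovič, A. Silva, and A. Gambassi, Phys. Rev. B **99**, 121112(R) (2019), arXiv:1811.05513.

[4] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

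[5] F. Machado, D. V. Else, G. D. Kahanamoku-Meyer, C. Nayak, and N. Y. Yao, Phys. Rev. X **10**, 011043 (2020).

[6] C. Yin and A. Lucas, Phys. Rev. Lett. **131**, 050402 (2023).

[7] A. Lerose, F. M. Surace, P. P. Mazza, G. Perfetto, M. Collura, and A. Gambassi, Phys. Rev. B **102**, 041118(R) (2020).

[8] C. Yin, F. M. Surace, and A. Lucas, arXiv:2408.05261.

[9] C. Yin and A. Lucas, arXiv:2603.13212.

[10] B. Nachtergaele, W. L. Spitzer, and S. Starr, arXiv:math-ph/0210017.

[11] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).

[12] N. Datta and T. Kennedy, arXiv:cond-mat/0104199 and arXiv:math-ph/0208026.

[13] C. Bloch, Nucl. Phys. **6**, 329 (1958).

[14] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[15] G. Gallavotti and S. Miracle-Solé, Commun. Math. Phys. **7**, 274 (1968).

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

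[17] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
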